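\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Subdiffusion excludes self-averaging in one-dimensional trap and barrier models:\\ a sharp bound and exact moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the mean square displacement of a symmetric random walk on a disordered chain varies between samples. For traps with arbitrary stationary correlations we prove that its variance is at least $[2M(t)-M(2t)]^2/5$, where $M$ is its sample average. The constant is optimal. Power-law subdiffusion excludes self-averaging in every stationary medium, for barriers as well as traps. For independent rates with strong disorder we calculate all moments of the frequency-dependent diffusion coefficient exactly, for both models and every disorder exponent. Contrary to an earlier statement, the two models fluctuate differently.
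\end{abstract}

\maketitle

A measurement of transport in a disordered material is made on one sample, whereas most calculations give an average over samples. The two agree when the observable is self-averaging. Hopping on a chain with random rates is the standard setting in which to ask whether this property survives anomalous diffusion \cite{ABSO,BG}.

L\'opez, Rodr\'iguez and Pesquera \cite{LRP} argued that it does not. They solved the directed walk (see also \cite{Aslangul}). They treated the symmetric random trap (RT) and random barrier (RB) models by expanding around the effective medium. For independent rates with density $(1-\alpha)w^{-\alpha}$ they found a relative variance $\alpha/2+O(\alpha^2)$ for the generalized diffusion coefficient, and they stated that both models give the same result.

Other work on these chains concerns mostly independent rates. The averaged displacement is known exactly at long times \cite{SK,PB}, and the averaged propagators of the two models coincide \cite{JS}. The scaling limits are diffusions in a random stable medium \cite{KK,FIN}. The distribution over samples is explicit at infinite disorder, with corrections calculated for traps \cite{Monthus,JS}. Sample fluctuations have also been studied in finite systems \cite{ABS} and by coarse graining and simulation \cite{DRG}. We know of no exact variance for the infinite chain at general $\alpha$, and of no bound covering arbitrary correlated media.

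This paper supplies both. Equations (\ref{trap}) and (\ref{barrier}) show that subdiffusion forces sample fluctuations in any stationary medium. Equation (\ref{compfreq}) shows that barriers fluctuate less than traps. Equations (\ref{rec})--(\ref{second}) give the exact moments for all $0<\alpha<1$. They have the small-$\alpha$ variance of \cite{LRP} for traps, and half of it for barriers.

Let $w_n\in(0,1]$ be a stationary random sequence and put $\tau_n=1/w_n$. We assume no independence, ergodicity or moment condition. In the RT model the particle jumps from $n$ to each neighbor at rate $w_n$. In the RB model it crosses the bond $(n,n+1)$ in either direction at rate $w_n$. Brackets denote the sample average, and $\|y\|=\av{y^2}^{1/2}$. For a sequence $y_n$ we write
\[
\nabla y_n=y_n-y_{n-1},\qquad \bar y_n=\tfrac12(y_n+y_{n-1}),\qquad \Delta y_n=y_{n+1}+y_{n-1}-2y_n .
\]

Fix a sample and start the particle at $n$. Let $a_n(t)$ and $c_n(t)$ be the second and third moments of its displacement in the RT model. Let $d_n(t)$ and $b_n(t)$ be the first and second moments in the RB model. The RT walk is a martingale, so its backward equation gives
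\begin{equation}
\tau_n\partial_ta_n=\Delta a_n+2,\qquad
\tau_n\partial_tc_n=\Delta c_n+3(a_{n+1}-a_{n-1}).
\label{back}
\end{equation}
Since $a_n(t)$ is also the mean number of jumps, it increases to infinity. Because $w_n\le1$, all these moments are bounded by polynomials in $t$, uniformly in the sample. By (\ref{back}) so are $\tau_na_n$ and $\tau_nc_n$. We may therefore sum by parts inside averages.

If $F_n(t)$ solves the RT backward equation, then $\nabla F_n(t)$ solves the RB one. This is the trap--barrier duality \cite{JS}. Applied to the initial data $F_k=(k-n+\frac12)^2$ and $(k-n+\frac12)^3$, it gives
\begin{equation}
d_n=\tfrac12\nabla a_n,\qquad b_n=\bar a_n+\tfrac13\nabla c_n .
\label{dual}
\end{equation}
Both models thus have the same average $M(t)=\av{a}=\av{b}$. Their relative fluctuations are $\sigma_T(t)=\|a-M\|/M$ and $\sigma_B(t)=\|b-M\|/M$. Self-averaging means that $\sigma(t)\to0$.

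The RB propagator $P_t$ is symmetric, and $b_0(2t)=\sum_kP_t(0,k)[k^2+2kd_k(t)+b_k(t)]$. Average this equation and shift the $k$th term by $-k$. The result is the familiar time-reversal identity (compare \cite{DFGW})
\begin{equation}
Q(t):=2M(t)-M(2t)=2\av{d^2}=\tfrac12\av{(\nabla a)^2}.
\label{Q}
\end{equation}

In the frequency domain, for real $s>0$, we use
\[
(u_n,v_n,W_n)=s\int_0^\infty e^{-st}\Big(\frac{a_n}{2},\frac{b_n}{2},\frac{c_n}{6}\Big)dt,\qquad U=\av u=\av v,\qquad D=\av{(\nabla u)^2}.
\]
The quantity $\overline{x^2}(s)$ of \cite{LRP} is $2u_0/s$ for traps and $2v_0/s$ for barriers. Equations (\ref{back}) and (\ref{dual}) become
\begin{equation}
(s\tau-\Delta)u=1,\qquad \nabla W=v-\bar u,\qquad s\tau_nW_n=\nabla(\bar u+v)_{n+1}.
\label{lap}
\end{equation}
Multiply the first equation, and its $s$ derivative, by $u$ and average. This gives $s\av{\tau u^2}+D=U$ and $U'=-\av{\tau u^2}$. Hence
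\begin{equation}
D=(sU)',\qquad 0\le D\le U .
\label{D}
\end{equation}
Also $U\to\infty$ as $s\to0$.

It is useful to place the chain on the real line. For a measure $m$ with no atom at $0$, let $G(x,y)$ be the Green function of $m-\partial_x^2$, and set
\[
u(x)=\int G(x,y)\,dy,\qquad W(x)=\int(y-x)G(x,y)\,dy,\qquad v=u+W'.
\]
These functions satisfy $u''=mu-1$ and $W''=mW-2u'$.

The chain corresponds to $m=s\sum_n\tau_n\delta_{n+1/2}$. On the atoms $G$ equals $(s\tau-\Delta)^{-1}$, and for $x$ at an atom it is linear in $y$ between atoms. Thus $u(n+\frac12)=u_n$ and $W(n+\frac12)=W_n$. On $(-\frac12,\frac12)$ we have $u''=-1$ and $W'''=2$, so
\begin{equation}
u_0=u(0)+\tfrac12u'(0)-\tfrac18,\qquad \bar u_0=u(0)-\tfrac18,\qquad v_0=v(0)-\tfrac1{24}.
\label{embed}
\end{equation}

Let $\varphi$ be the decaying solution of $\varphi''=m\varphi$ on $x\ge0$ with $\varphi(0)=1$. Define
\[
Z=-\varphi'(0),\qquad A=\int_0^\infty\varphi\,dx,\qquad B=\int_0^\infty x\varphi\,dx,
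\]
and mark the mirror-image quantities for $x\le0$ with a tilde. For $y>0$ we have $G(0,y)=\varphi(y)/(Z+\tilde Z)$ and $\partial_1G(0,y)=\tilde ZG(0,y)$, where $\partial_1$ acts on the first argument. Since $v(0)=\int y\,\partial_1G(0,y)\,dy$, it follows that
\begin{equation}
u(0)=\frac{A+\tilde A}{Z+\tilde Z},\qquad
v(0)=\frac{\tilde ZB+Z\tilde B}{Z+\tilde Z},\qquad
W(0)=\frac{B-\tilde B}{Z+\tilde Z},
\label{half}
\end{equation}
and that $|u'(0)|\le\max(A,\tilde A)$.

Being convex, $\varphi$ is a mixture of the functions $(1-x/r)_+$. Jensen's inequality then gives $Z\ge1/(2A)$ and $B\ge2A^2/3$. Therefore
$\tilde ZB+Z\tilde B\ge\frac13(A^2/\tilde A+\tilde A^2/A)\ge\frac13(A+\tilde A)$. In every sample, then,
\begin{equation}
u(0)\le3v(0)\le3\max(B,\tilde B),\qquad \bar u_0\le3v_0 .
\label{three}
\end{equation}

\paragraph{Random traps in a stationary medium.}

By (\ref{Q}), subdiffusion makes $a_n$ vary strongly between neighboring sites. By (\ref{back}), $\Delta a_n\ge-2$, so these variations cannot cancel over a short distance. To make this quantitative we show that every bounded stationary sequence with $\Delta y_n\ge-2$ satisfies
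\begin{equation}
\Var y\ge\frac{E(E+4)}{20},\qquad E=\av{(\nabla y)^2}.
\label{LK}
\end{equation}
This is a one-sided inequality of Landau--Kolmogorov type.

Interpolate by $Y(n+\theta)=(1-\theta)y_n+\theta y_{n+1}+\theta(1-\theta)$ for $0\le\theta\le1$. Then $Y''=-2$ between integers, and at an integer $Y'$ jumps by $\Delta y_n+2\ge0$. Averaging over the sample and over $\theta$ gives
\begin{equation}
\av{Y'^2}=E+\tfrac13,\qquad \Var Y=\Var y-\tfrac16E+\tfrac1{180}.
\label{interp}
\end{equation}

Consider an interval on which $Y$ descends monotonically from a local maximum $x_0$, to the left or to the right. The slope vanishes at $x_0$. Away from $x_0$, $|Y'|$ grows at rate $2$ and can only jump down. Hence $Y'^2\le4h$, where $h=Y(x_0)-Y(x)$. Let $r^2$ be the total drop and let $\lambda>0$. On this interval
\[
I:=\int\big[(Y-\av Y)^2+5\lambda^2-\lambda Y'^2\big]dx
=\int_0^{r^2}\Big[\frac{(Y-\av Y)^2+5\lambda^2}{|Y'|}-\lambda|Y'|\Big]dh .
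\]
The last integrand decreases with $|Y'|$. Replace $|Y'|$ by $2\sqrt h$ and put $h=z^2$. The variance of $z^2$ for $z$ uniform on $[0,r]$ is $4r^4/45$, so
\[
I\ge r\Big(\frac{4r^4}{45}+5\lambda^2-\frac{4\lambda r^2}{3}\Big)=\frac{4r}{45}\Big(r^2-\frac{15\lambda}{2}\Big)^2\ge0 .
\]

The interval $[0,N]$ splits into such pieces and at most two monotone end pieces. On an end piece $\int Y'^2dx\le2\sup|Y'|\sup|Y|$, which is bounded independently of $N$. Averaging, dividing by $N$ and letting $N\to\infty$ gives $\Var Y\ge\lambda\av{Y'^2}-5\lambda^2$. The choice $\lambda=\av{Y'^2}/10$ gives $\Var Y\ge\av{Y'^2}^2/20$. By (\ref{interp}) this is (\ref{LK}).

Now take $y=a(t)$ and use (\ref{Q}). For every stationary medium and every $t$,
\begin{equation}
\boxed{\;\Var a(t)\ge\frac{Q(t)\,[Q(t)+2]}{5}\;}
\qquad\text{and so}\qquad
\sigma_T(t)\ge\frac1{\sqrt5}\Big(2-\frac{M(2t)}{M(t)}\Big).
\label{trap}
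\end{equation}
Self-averaging therefore requires $M(2t)/M(t)\to2$. If $M(t)=O(t^\gamma)$ with $\gamma<1$, then $\limsup\sigma_T\ge(2-2^\gamma)/\sqrt5$. If $M$ is regularly varying with index $\gamma$, the same holds for the lower limit.

The bound (\ref{trap}) is sharp. Take $w_n=\epsilon$ on a uniformly shifted sublattice of period $L$, and $w_n=1$ elsewhere. Let $\epsilon\to0$ and then $t\to\infty$. Then $a_0\to k(L-k)$ with $k$ uniform on $\{0,\dots,L-1\}$. Thus $Q\to(L^2-1)/6$ and $\Var a\to(L^2-1)(L^2+11)/180$, which is equality for every $L$.

Taking $y=2u$ in (\ref{LK}) gives the frequency version,
\begin{equation}
\Var u\ge\frac{D(D+1)}5,\qquad \Var\bar u=\Var u-\frac D4\ge\frac{D^2}{5}-\frac D{20}.
\label{trapfreq}
\end{equation}

\paragraph{Traps compared with barriers.}

For two frequencies $s_1,s_2$, put $\xi_i=\bar u(s_i)-U(s_i)$ and $\zeta_i=v(s_i)-U(s_i)$. Multiply the last equation of (\ref{lap}) at $s_1$ by $W_n(s_2)$, average, and sum by parts. This gives
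\begin{equation}
s_1\av{\tau W(s_1)W(s_2)}=\av{(\xi_1+\zeta_1)(\xi_2-\zeta_2)}.
\label{ward}
\end{equation}
At equal frequencies we obtain the exact relation
\begin{equation}
\boxed{\;\Var u-\Var v=\tfrac14D+s\av{\tau W^2}.\;}
\label{compfreq}
\end{equation}
The right side vanishes only if $u_n$ does not depend on $n$. By (\ref{lap}) this means that almost every sample is homogeneous. In any other medium the RB model fluctuates strictly less than the RT model, at every frequency.

The same steps apply to $\tau_n\partial_tc_n=3\nabla(\bar a+b)_{n+1}$, and give
\[
\Var a(t)-\Var b(t)=\tfrac12Q(t)+\tfrac1{18}\,\partial_t\av{\tau c(t)^2}.
\]
The ordering therefore also holds for the variances integrated over any time interval $[0,T]$.

\paragraph{Random barriers in a stationary medium.}

The comparison just found does not transfer the lower bound to barriers. For that we use two different frequencies. Let $\kappa=\limsup_{s\to0}D/U\le1$. We claim that
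\begin{equation}
\boxed{\;\limsup_{t\to\infty}\sigma_B(t)\ \ge\ \limsup_{s\to0}\frac{\|v-U\|}{U}\ \ge\ \frac{\kappa^2}{845}.\;}
\label{barrier}
\end{equation}
The first inequality is Minkowski's inequality applied to the integral defining $v$. Bounded times contribute only $O(s)$.

For the second, suppose that $\|v-U\|\le\epsilon^2U$ for all small $s$, with $0<\epsilon^2\le\frac12$. (If no such $\epsilon$ exists, the claim is trivial.) Take $s_1=s$ and $s_2=(1+\epsilon)s$, and write $U=U(s)\ge U(s_2)$. The average on the left of (\ref{ward}) is symmetric in the two frequencies. Eliminating it gives
\begin{equation}
\av{\xi_1\xi_2}=\av{\zeta_1\zeta_2}+\frac{2+\epsilon}{\epsilon}\,
\av{\xi_1(\zeta_2-\zeta_1)+(\xi_1-\xi_2)\zeta_1}.
\label{twofreq}
\end{equation}

We have $\bar u(s)=\frac12\int e^{-st}d\bar a(t)$ with $\bar a$ increasing. Since $ze^{-z/2}\le2/e$, it follows that $0\le\bar u(s_1)-\bar u(s_2)\le(2\epsilon/e)\,\bar u(s/2)$. By (\ref{three}) and (\ref{D}),
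\[
\|\bar u(s/2)\|\le3\|v(s/2)\|\le3\sqrt{5/4}\;U(s/2)\le6\sqrt{5/4}\;U .
\]
Hence $\|\xi_1-\xi_2\|\le5\epsilon U$.

Put $r=\|\xi_1\|/U$. Apply the Cauchy--Schwarz inequality to $\av{\xi_1^2}=\av{\xi_1(\xi_1-\xi_2)}+\av{\xi_1\xi_2}$ and to (\ref{twofreq}):
\[
r^2\le5\epsilon r+\epsilon^4+(2+\epsilon)(2\epsilon r+5\epsilon^2)\le11\epsilon r+16\epsilon^2 .
\]
Thus $r\le13\epsilon$. Now (\ref{trapfreq}) gives $(D/U)^2\le845\epsilon^2+1/(4U)$. Since $U\to\infty$, this proves (\ref{barrier}). We have not tried to optimize the constant.

By (\ref{D}), $D/U$ is the logarithmic slope of $sU$. If $M(t)=O(t^\gamma)$, then $U=O(s^{-\gamma})$, and so $\kappa\ge1-\gamma$. Every power-law subdiffusion therefore has $\limsup\sigma_B\ge(1-\gamma)^2/845$. If instead $\sigma_B\to0$, then $\kappa=0$ and $sU$ is slowly varying. Karamata's Tauberian theorem \cite{BGT} then gives $M(2t)/M(t)\to2$, as for traps.

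\paragraph{Strong disorder: the limiting coefficients.}

From now on the rates are independent and identically distributed. We assume that $\mathrm{Prob}(w<x)$ is regularly varying at $0$ with index $\mu=1-\alpha\in(0,1)$, and we put
\[
\nu=\frac1{2-\alpha},\qquad \gamma=2\mu\nu .
\]
The function $\Psi(z)=-\ln\av{e^{-z\tau}}$ is then regularly varying at $0$ with index $\mu$. Define the length $\ell(s)$ by $\ell\,\Psi(s\ell)=1$. Then $\ell^2$ is regularly varying with index $-\gamma$.

Measuring distances in units of $\ell$ replaces the measure of the chain by $m_s=s\ell\sum_n\tau_n\delta_{(n+1/2)/\ell}$, and divides $u(0)$ and $v(0)$ by $\ell^2$. We have $\ell\,\Psi(ps\ell)\to p^\mu$. So $m_s$ converges in law, as $s\to0$, to the stable measure $m_*$ with independent increments and $\av{e^{-pm_*(J)}}=e^{-|J|p^\mu}$ for intervals $J$. This measure is purely atomic. Its atoms $h\delta_x$ form a Poisson process with intensity
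\[
\Lambda(dx\,dh)=\frac{\mu}{\Gamma(\alpha)}\,h^{-1-\mu}\,dx\,dh .
\]
Let $u_*$ and $v_*$ be $u(0)$ and $v(0)$ for $m_*$. We show that
\begin{equation}
u_0/\ell^2\to u_*,\qquad v_0/\ell^2\to v_*\qquad\text{in law and with all moments.}
\label{conv}
\end{equation}
For the density $(1-\alpha)w^{-\alpha}$ one has $\ell^2\sim\Gamma(\alpha)^{-2\nu}s^{-\gamma}$. The coefficient $c_1$ in $\overline{x^2}\sim c_1s^{-1-\gamma}$, studied in \cite{LRP}, is then $2\Gamma(\alpha)^{-2\nu}$ times $u_*$ or $v_*$.

We first bound the tails. Call the block $J=(2j-1,2j]$ good if $m(J)\ge\frac14$. Blocks are independent, and $\mathrm{Prob}(m(J)<\frac14)\le e^{1/4}\av{e^{-m(J)}}$. So a block is good with probability at least $\frac12$, both for $m_*$ and for $m_s$ with $s$ small. For a good block, $-\varphi'(2j-1)\ge\varphi(2j)/4$. By convexity, $\varphi(2j)\le\frac45\varphi(2j-2)$.

Let $L\ge1$ be the least integer such that, for all $n\ge L$, at least $n/4$ of the first $n$ blocks are good. Chernoff's bound gives $L$ an exponential tail. Moreover $A\le CL$ and $B\le CL^2$. Thus, for some constants $c,C>0$,
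\begin{equation}
\av{\varphi(x)}\le Ce^{-cx},\qquad \av{e^{cA}}+\av{e^{c\sqrt B}}\le C .
\label{tails}
\end{equation}
For $m_*$ these constants do not depend on $\alpha$.

Next, couple the measures so that $m_s\to m_*$ vaguely almost surely. The slopes $Z\le1+m_s((0,1])$ stay bounded, so the functions $\varphi$ are uniformly Lipschitz. Any limit point of $(Z,\varphi)$ satisfies $0\le\varphi\le1$ and
\[
\varphi(x)=1-Zx+\int_0^x(x-y)\varphi(y)\,m_*(dy).
\]
This equation has only one bounded solution, so $Z$ and $\varphi$ converge. By (\ref{tails}), $A$ and $B$ converge in mean. Equations (\ref{embed})--(\ref{three}) and (\ref{tails}) now give (\ref{conv}). They also show that $\sqrt{u_*}$ and $\sqrt{v_*}$ have exponential moments. By Carleman's criterion, the moments calculated next determine both laws.

\paragraph{Strong disorder: exact moments.}

The stationary distribution of a Riccati variable such as $Z$ is a classical tool \cite{FL,ABSO}. Here we need its joint law with $A$ and $B$, which we describe by
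\[
g_{jk}(p)=\av{A^jB^ke^{-pZ}},\qquad p>0 .
\]
Define $Z,A,B$ with an arbitrary base point $x$ in place of $0$. They are stationary in $x$ and depend only on the medium to the right of $x$. When $x$ moves left by $dx$, their definitions give
\[
dZ=-Z^2dx+dm_*,\qquad dA=(1-ZA)\,dx,\qquad dB=(A-ZB)\,dx .
\]
An atom of weight $h$ multiplies $A^jB^ke^{-pZ}$ by $e^{-ph}$, and it is independent of the medium to its right. Atoms therefore contribute $-p^\mu g_{jk}$ to the mean rate of change. All terms are integrable by (\ref{tails}). By stationarity the total mean rate is zero:
\begin{equation}
H_{j+k}\,g_{jk}=j\,g_{j-1,k}+k\,g_{j+1,k-1},\qquad H_n=-p\,\partial_p^2-n\,\partial_p+p^\mu .
\label{hier}
\end{equation}

Put $z(p)=2\nu p^{1/(2\nu)}$. The solutions of $H_ng=0$ are $p^{(1-n)/2}$ times modified Bessel functions of $z$ of order $|n-1|\nu$. For $n=0$, the bounded solution equal to $1$ at $p=0$ is
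\begin{equation}
f:=g_{00}=\frac{2}{\Gamma(\nu)}\,(z/2)^\nu K_\nu(z).
\label{f}
\end{equation}

For $n\ge1$ the $K$ solution is unbounded at $0$ and the $I$ solution is unbounded at infinity. So $H_ng=F$ has at most one bounded solution. For bounded continuous $F$, variation of constants gives it as
\[
(R_nF)(p)=2\nu\int_0^\infty\Big(\frac qp\Big)^{(n-1)/2}I_{(n-1)\nu}(z_<)\,K_{(n-1)\nu}(z_>)\,F(q)\,dq ,
\]
where $z_<$ and $z_>$ are the smaller and the larger of $z(p)$ and $z(q)$. Every $g_{jk}$ is bounded, and hence
\begin{equation}
g_{jk}=R_{j+k}\big(j\,g_{j-1,k}+k\,g_{j+1,k-1}\big).
\label{rec}
\end{equation}
Each step lowers $j+2k$ by one, so the recursion ends at (\ref{f}).

The two half-lines are independent and have the same law. In (\ref{half}) write $(Z+\tilde Z)^{-n}=\int_0^\infty p^{n-1}e^{-p(Z+\tilde Z)}dp/(n-1)!$. This gives, for every $n\ge1$,
\begin{equation}
\boxed{
\begin{aligned}
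\av{u_*^n}&=\frac1{(n-1)!}\sum_{k=0}^n\binom nk\int_0^\infty p^{n-1}\,g_{k0}\,g_{n-k,0}\,dp,\\
\av{v_*^n}&=\frac{(-1)^n}{(n-1)!}\sum_{k=0}^n\binom nk\int_0^\infty p^{n-1}\,\big(\partial_p^{\,n-k}g_{0k}\big)\big(\partial_p^{\,k}g_{0,n-k}\big)\,dp .
\end{aligned}}
\label{moments}
\end{equation}
The case $n=1$ is the averaged problem solved in \cite{SK,PB}.

The variances need only $g_{10}=R_1f$, $g_{01}=R_1g_{10}$ and $g_{20}=2R_2g_{10}$:
\begin{equation}
\begin{aligned}
\av{u_*}&=\av{v_*}=2\int_0^\infty f\,g_{10}\,dp,\\
\av{u_*^2}&=2\int_0^\infty p\,\big[g_{10}^2+f\,g_{20}\big]\,dp,\\
\av{v_*^2}&=2\int_0^\infty p\,\big[(g_{01}')^2+\nu f\,(g_{01}+g_{20})\big]\,dp .
\end{aligned}
\label{second}
\end{equation}
The last line involves a reduction. From $pf''=p^\mu f$ we get $H_2f'=-f''/\nu$ and $H_2f=-2f'$. The singularity $p^{\mu-1}$ of $f''$ is integrable, so $f'$ and $R_2f''$ are bounded. Hence $R_2^2f''=\nu f/2$. Also $g_{02}=2R_2^2(g_{01}+g_{20})$, and $R_2$ is symmetric for the measure $p\,dp$. Therefore $\int pf''g_{02}\,dp=\nu\int pf(g_{01}+g_{20})\,dp$.

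Let $\Sigma_T^2$ and $\Sigma_B^2$ be the relative variances of $u_*$ and $v_*$ given by (\ref{second}). For every $0<\alpha<1$,
\begin{equation}
0<\Sigma_B<\Sigma_T .
\label{strict}
\end{equation}
The first inequality follows from (\ref{barrier}) and (\ref{conv}), because $\kappa\ge1-\gamma=\alpha\nu$. For the second, integrate the identity $(WW'+2uW)'=v^2-u^2+m_*W^2$ over a unit interval and average:
\[
\av{u_*^2}-\av{v_*^2}=\Big\langle\int_0^1W^2\,dm_*\Big\rangle .
\]
Suppose this vanished. As $W$ is continuous and the atoms are dense, we would have $W\equiv0$. Then $u'=0$, so $u\,m_*$ would be Lebesgue measure. This is impossible for an atomic $m_*$.

\paragraph{The ends of the subdiffusive phase.}

As $\alpha\to0$,
\begin{equation}
\Sigma_T^2\sim\alpha/2,\qquad \Sigma_B^2\sim\alpha/4 .
\label{small}
\end{equation}
To prove this we use a standard pair of bounds \cite{LP}. Let $F$ be a square-integrable function of a Poisson process with intensity $\Lambda$, and let $\delta F$ be its change when one point is added. Then
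\[
\int\av{\delta F}^2d\Lambda\le\Var F\le\int\av{(\delta F)^2}\,d\Lambda .
\]

Adding $h\delta_x$ to $m_*$ changes $G$ by a rank-one term. It gives $\delta F=-hS(x)/[1+hG(x,x)]$, where
\[
S(x)=G(0,x)\,u(x)\quad\text{for }F=u_*,\qquad
S(x)=\partial_1G(0,x)\,[W(x)+xu(x)]\quad\text{for }F=v_* .
\]
After integration over $h$, the upper bound is $\alpha\Gamma(1+\mu)\int\av{G(x,x)^{\mu-2}S(x)^2}\,dx$.

For $x>0$ we have $G(0,x)\le2A\varphi(x)$ and $|\partial_1G(0,x)|\le\varphi(x)$, and similarly for $x<0$. By (\ref{half}) with base point $x$, we also have $G(x,x)\le2A(x)$, $u/G(x,x)=A+\tilde A$ and $W/G(x,x)=B-\tilde B$. So (\ref{tails}) and H\"older's inequality give $\|G(x,x)^{\mu-2}S(x)^2\|\le Ce^{-c|x|}$, uniformly in $\alpha$.

As $\alpha\to0$, $m_*$ tends to Lebesgue measure. The continuity argument used for (\ref{conv}) gives $G\to\frac12e^{-|x-y|}$, $u\to1$ and $W\to0$. Thus $S$ tends to $S_0=\frac12e^{-|x|}$ for traps and to $S_0=\frac12|x|e^{-|x|}$ for barriers. By dominated convergence the upper bound is asymptotic to $2\alpha\int S_0^2dx$. By Fatou's lemma the lower bound is asymptotically at least
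\[
\alpha\int S_0^2\,dx\int_0^\infty\frac{dh}{(1+h/2)^2}=2\alpha\int S_0^2\,dx .
\]
This equals $\alpha/2$ for traps and $\alpha/4$ for barriers, which proves (\ref{small}).

As $\alpha\to1$, the atoms heavier than $\mu^{-1/2}$ have density tending to $1$. The other atoms carry a mean mass $O(\mu^{1/2})$ per unit length. Hence $\varphi\to(1-x/r)_+$ and $(Z,A,B)\to(1/r,\,r/2,\,r^2/6)$ in law, where $r$ is exponential with mean $1$. By (\ref{half}) and (\ref{tails}),
\[
u_*\to\tfrac12r\tilde r,\qquad v_*\to\tfrac16(r^2-r\tilde r+\tilde r^2)
\]
with all moments. We thus recover the infinite-disorder picture of \cite{Monthus,JS}. Both limits have mean $\frac12$ and second moment $1$, so $\Sigma_T^2$ and $\Sigma_B^2$ both tend to $3$.

In summary, self-averaging of the mean square displacement on a stationary chain of traps or barriers requires $M(2t)/M(t)\to2$, whatever the correlations. For traps, the averaged curve $M(t)$ gives an optimal lower bound on the fluctuations at each time. For independent rates with strong disorder, the full law of the frequency-dependent coefficient is fixed by (\ref{f})--(\ref{moments}). The ratio of the barrier variance to the trap variance is always below $1$, and it tends to $\frac12$ and to $1$ at the two ends of the phase.

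The exact amplitudes refer to the Laplace variable, as do those of \cite{LRP}. At fixed time, Minkowski's inequality makes them lower bounds: $\limsup\sigma_T\ge\Sigma_T$ and $\limsup\sigma_B\ge\Sigma_B$. We have not calculated the exact fixed-time variances, which require (\ref{hier}) to be extended to two frequencies. The restriction to one dimension matters, since in higher dimensions the subdiffusive trap model has a sample-independent scaling limit \cite{BC}.

\begin{thebibliography}{99}
\bibitem{ABSO} S. Alexander, J. Bernasconi, W. R. Schneider and R. Orbach, Rev. Mod. Phys. \textbf{53}, 175 (1981).
\bibitem{BG} J.-P. Bouchaud and A. Georges, Phys. Rep. \textbf{195}, 127 (1990).
\bibitem{LRP} J. M. L\'opez, M. A. Rodr\'iguez and L. Pesquera, \emph{Analysis of self-averaging properties in the transport of particles through random media}, arXiv preprint (November 1994).
\bibitem{Aslangul} C. Aslangul, M. Barth\'el\'emy, N. Pottier and D. Saint-James, J. Stat. Phys. \textbf{59}, 11 (1990).
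\bibitem{SK} M. J. Stephen and R. Kariotis, Phys. Rev. B \textbf{26}, 2917 (1982).
\bibitem{PB} J. van Polen and H. van Beijeren, Physica A \textbf{170}, 247 (1991).
\bibitem{JS} R. L. Jack and P. Sollich, \emph{Duality between random trap and barrier models}, arXiv:0710.1665.
\bibitem{KK} K. Kawazu and H. Kesten, J. Stat. Phys. \textbf{37}, 561 (1984).
\bibitem{FIN} L. R. G. Fontes, M. Isopi and C. M. Newman, Ann. Probab. \textbf{30}, 579 (2002).
\bibitem{Monthus} C. Monthus, Phys. Rev. E \textbf{68}, 036114 (2003); arXiv:cond-mat/0303270.
\bibitem{ABS} T. Akimoto, E. Barkai and K. Saito, arXiv:1604.06175 and arXiv:1802.06524.
\bibitem{DRG} M. Dentz, A. Russian and P. Gouze, Phys. Rev. E \textbf{93}, 010101(R) (2016).
\bibitem{DFGW} A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. \textbf{55}, 787 (1989).
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation} (Cambridge University Press, 1987).
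\bibitem{FL} H. L. Frisch and S. P. Lloyd, Phys. Rev. \textbf{120}, 1175 (1960); S. Kotani, Publ. RIMS \textbf{12}, 447 (1976).
\bibitem{LP} G. Last and M. D. Penrose, Probab. Theory Relat. Fields \textbf{150}, 663 (2011).
\bibitem{BC} G. Ben Arous and J. \v{C}ern\'y, Ann. Probab. \textbf{35}, 2356 (2007).
\end{thebibliography}

\end{document}
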